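\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\Ff}{{\mathbb F}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Zz}{{\mathbb Z}}
\newcommand{\cc}{{\mathcal C}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Span}{Span}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{Long cyclic MDS codes that are not Reed--Solomon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\raggedbottom

\begin{abstract}
We construct cyclic maximum distance separable (MDS) codes of length $n=2(\sqrt q-1)$ over $\Ff_q$, for infinitely many $q$ and every dimension $4\le k\le n-4$, that are not generalized Reed--Solomon codes. Their Fourier supports are segments of linear congruential sequences whose multiplier is a power of the characteristic. A segment longer than the order of the multiplier gives an MDS code exactly when the sequence has full period. Length $O(\sqrt q)$ is best possible for codes of large dimension and redundancy with an approximate Frobenius symmetry. We also prove the MDS conjecture for simple-root additive cyclic codes of dimension $k$ over alphabets of size greater than $(3k)^{6k}$.
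\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $q$ be a power of a prime $p$. A linear code of length $n$ and dimension $k$ over $\Ff_q$ has minimum distance at most $n-k+1$. When equality holds, it is an $[n,k]_q$ \emph{MDS code}, called \emph{nontrivial} if $2\le k\le n-2$. The standard examples are the \emph{generalized Reed--Solomon} (GRS) codes, among which we count their extensions to length $q+1$.

Two questions going back to Segre \cite{Segre} ask how long a nontrivial MDS code can be and which long MDS codes are GRS. Ball \cite{Ball} answered the first over prime fields. The general answer is now known, with a proof for all characteristics by Chen, Huang, Wu and Zhang \cite{CHWZ}: one has $n\le q+1$, except that $n=q+2$ occurs for even $q$ and $k\in\{3,q-1\}$. Han and Duan \cite{HDodd,HDeven} proved that MDS codes of length $q+1$ are GRS when $p\ge5$, and in wide ranges when $p\le3$.

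A code is \emph{cyclic} if it is invariant under the cyclic shift, and a cyclic code is \emph{simple-root} if $p\nmid n$. Luo, Cao, Li and Li \cite{LCLL} asked for the maximum length of a simple-root cyclic MDS code of given dimension, and proved $n\le q+1$ under several arithmetic hypotheses. For $2\le k\le q-3$, the answer follows from \cite{CHWZ} and the classical existence theorem \cite{KS}. It is $q+1$ if $q$ is even or $k$ is odd, and $q-1$ otherwise. GRS codes attain these lengths. What remains is Segre's second question for cyclic codes, and his first for cyclic codes that are only additive.

The cyclic MDS codes known to be non-GRS fall into two groups. In the first, the dimension or the redundancy is small. This group includes the cyclic plane arcs of size $q-\sqrt q+1$ (see \cite{SVM}) and the monomial arcs of dimensions $3$ and $4$ in characteristic two (see \cite{BL}). In the second, the field is very large. By Chebotar\"ev's theorem \cite{SL}, every cyclic code of a given prime length is MDS in all sufficiently large characteristics. Xiang and Tang \cite{XT} obtain further examples by reduction from cyclotomic fields. See \cite{LCCN,LY} for related constructions. When $k$ and $n-k$ are both proportional to $n$, we know of no earlier non-GRS cyclic MDS codes over fields of size polynomial in $n$.

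We show that fields of size about $n^2/4$ suffice. For $n\mid q-1$, index the coordinates by the group $\mu_n$ of $n$th roots of unity in $\Ff_q$. For $D\subseteq\Zz_n$, let $\cc(D)$ be the cyclic code spanned by the functions $x\mapsto x^d$ with $d\in D$. As in \cite{LCLL}, we call $D$ its \emph{Fourier support}. An arithmetic progression with difference $1$ gives a Reed--Solomon code. We replace it by a linear congruential sequence
\begin{equation}\label{eq:lcg}
d_{i+1}\equiv u\,d_i+c\pmod n,\qquad D_k=\{d_0,d_1,\ldots,d_{k-1}\}.
\end{equation}
Our results are as follows.

\begin{thm}\label{thm:A}
Let $n\mid q-1$, let $u$ be a power of $p$, and let $h=\ord_n(u)$. Let $c,d_0\in\Zz_n$ and define $D_k$ by \eqref{eq:lcg}.
\begin{enumerate}
\item If the sequence $(d_i)$ has period $n$, then $\cc(D_k)$ is an $[n,k]_q$ MDS code for every $1\le k\le n$.
\item Conversely, if $\cc(D_k)$ is an $[n,k]_q$ MDS code for some $k>h$, then $(d_i)$ has period $n$.
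\item If $(d_i)$ has period $n\ne8$ and $h\ge2$, then $\cc(D_k)$ is not GRS for any $4\le k\le n-4$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:B}
Let $r$ be a prime power and let $h\ge2$. Assume that every prime factor of $h$ divides $r-1$, that $r\equiv1\pmod4$ if $h$ is even, and that $(r,h)\ne(5,2)$. Put
\[
q=r^h,\qquad n=h(r-1).
\]
Then for every $4\le k\le n-4$ there is an explicit $[n,k]_q$ cyclic MDS code that is not GRS. In particular, such codes exist with $n=2(\sqrt q-1)$ for infinitely many $q$ in each odd characteristic, and with $n=3(q^{1/3}-1)$ for infinitely many even $q$.
\end{thm}

For example, $r=9$ and $h=2$ give a non-GRS $[16,8]_{81}$ cyclic MDS code with Fourier support $\{0,1,10,11,4,5,14,15\}$.

The next theorem shows that these lengths are the largest that Theorem~\ref{thm:A} can give. It also shows that a weaker Frobenius symmetry cannot raise the exponent $1/2$.

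\begin{thm}\label{thm:C}
Let $n\mid q-1$, let $u$ be a power of $p$ with $h=\ord_n(u)\ge2$, and let $c\in\Zz_n$.
\begin{enumerate}
\item If \eqref{eq:lcg} has period $n$, then $n\le h(q^{1/h}-1)\le2(\sqrt q-1)$.
\item Let $\cc(D)$ be any $[n,k]_q$ cyclic MDS code. Suppose that $|(uD+c)\setminus D|\le w$ for an integer $w\ge1$ with $hw<k<n-hw$. Then $n\le2hw\,q^{1/h}\le6w\sqrt q$.
\end{enumerate}
\end{thm}

The construction also works over the complex numbers. The row sets of the Fourier matrix with no vanishing maximal minor are classified when $n$ is a prime power \cite{ACM}. The following corollary allows any number of prime factors.

\begin{cor}\label{cor:complex}
Let $n>8$ be divisible by $8$ or by the square of an odd prime, and let $4\le k\le n-4$. There is an explicit $k$-subset $D\subseteq\Zz_n$, not an arithmetic progression, such that every $k\times k$ minor of $\bigl(e^{2\pi i dj/n}\bigr)_{d\in D,\,j\in\Zz_n}$ is nonzero.
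\end{cor}

Our last result concerns length. An \emph{additive MDS code} of dimension $k$, where $k$ is an integer, is a subgroup of $\Ff_q^n$ of order $q^k$ and minimum distance $n-k+1$. The MDS conjecture has been posed for such codes \cite{BGL}, and \cite{CHWZ} does not cover them.

\begin{thm}\label{thm:D}
Let $\cc\subseteq\Ff_q^n$ be a simple-root additive cyclic MDS code of dimension $2\le k\le n-2$, and let $\kappa=\min\{k,n-k\}$. If $q>(3\kappa)^{6\kappa}$, then $n\le q+1$.
\end{thm}

The earlier work closest to Theorem~\ref{thm:A} is on skew polynomials. Take $c=1$, $d_0=0$ and $\sigma(x)=x^u$. Then $x^{d_i}=x\,\sigma(x)\cdots\sigma^{i-1}(x)$, so our generator matrices are $\sigma$-Vandermonde matrices in the sense of Lam \cite{Lam}. Our codes are therefore skew Reed--Solomon codes \cite{BU,MP}, a class that contains Gabidulin codes \cite{Gab} up to equivalence. Such codes are known to be MDS when their evaluation points are independent in Lam's sense. Our contribution is the observation that a whole multiplicative group can be independent, which makes the code cyclic in the ordinary sense, together with the exact condition for this and its consequences.

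Section~\ref{sec:prelim} contains the background. Theorems~\ref{thm:A} and~\ref{thm:B} and Corollary~\ref{cor:complex} are proved in Section~\ref{sec:AB}, and Theorems~\ref{thm:C} and~\ref{thm:D} in Section~\ref{sec:CD}. Section~\ref{sec:conclusion} states what is left open.

\section{Preliminaries}\label{sec:prelim}

For a code $\cc$ and a set $S$ of coordinates, $\cc|_S$ denotes the code of restrictions to $S$.

\subsection{Linear MDS codes}

\begin{lem}[{\cite[Chapter~11]{MS}}]\label{lem:mds}
A linear code $\cc$ of dimension $k$ over any field is MDS if and only if $\dim\cc|_S=\min\{k,|S|\}$ for every set $S$ of coordinates. The dual of an MDS code is MDS.
\end{lem}

We need the following standard bound for codes that are close to MDS.

\begin{lem}\label{lem:defect}
If a linear code over $\Ff_r$ has length $n$, dimension $k_0\ge2$ and minimum distance at least $d$, then $d\le r(n-k_0+2-d)$.
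\end{lem}
\begin{proof}
Choose a two-dimensional subcode vanishing on $k_0-2$ coordinates, and put $n'=n-k_0+2$. Up to scalars, this subcode has $r+1$ nonzero words. Each has at most $n'-d$ zeros among the other $n'$ coordinates, and each of those coordinates is a zero of at least one such word. Hence $n'\le(r+1)(n'-d)$, which is the assertion.
\end{proof}

A \emph{normal rational curve} in $\mathbb P^{k-1}$ is a projective image of the curve
\[
(s:t)\longmapsto(s^{k-1}:s^{k-2}t:\cdots:t^{k-1}).
\]
The columns of a generator matrix of a GRS code lie on such a curve. This property is preserved by monomial equivalence and by field extension. Over an algebraically closed field, $k+2$ points with any $k$ of them independent lie on exactly one normal rational curve \cite[Lemma~5]{BL}.

\subsection{Cyclic codes}

Let $F$ be any field containing a primitive $n$th root of unity $\beta$, and let $\mu_n=\langle\beta\rangle$. The functions $v_d(x)=x^d$, for $d\in\Zz_n$, form a basis of $F^{\mu_n}$. We write
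\[
\cc(D)=\Span_F\{v_d:d\in D\}.
\]
The shift $f(x)\mapsto f(\beta x)$ multiplies $v_d$ by $\beta^d$, so $\cc(D)$ is cyclic of dimension $|D|$. Whether $\cc(D)$ is MDS does not change when $F$ is enlarged.

\begin{lem}\label{lem:classes}
Let $\cc(D)$ be MDS of dimension $k$ and let $g\mid n$. Then $D$ meets exactly $\min\{g,k\}$ residue classes modulo $g$. If $k<n$, then $\cc(\Zz_n\setminus D)$ is also MDS.
\end{lem}
\begin{proof}
The restrictions of $v_d$ and $v_{d'}$ to $\mu_g$ agree exactly when $d\equiv d'\pmod g$, and distinct characters of $\mu_g$ are independent. Thus $\dim\cc(D)|_{\mu_g}$ is the number of classes met by $D$, and Lemma~\ref{lem:mds} gives the first claim. The dual of $\cc(D)$ is $\cc(\Zz_n\setminus(-D))$, which the permutation $x\mapsto x^{-1}$ carries to $\cc(\Zz_n\setminus D)$.
\end{proof}

The first claim is a weak form of the balance lemma in \cite{LCLL}.

Call $D$ a \emph{unit progression} if it is an arithmetic progression whose difference is a unit of $\Zz_n$. The next lemma is known; see \cite{Dur,LY}. We include its short proof.

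\begin{lem}\label{lem:grs}
Let $2\le k=|D|\le n-2$. If $\cc(D)$ is GRS, then $D$ is a unit progression.
\end{lem}
\begin{proof}
Work over the algebraic closure of $F$. The $n$ distinct points $(x^d)_{d\in D}$, for $x\in\mu_n$, lie on a unique normal rational curve. The matrix $M=\operatorname{diag}(\beta^d)_{d\in D}$ permutes these points in an $n$-cycle, so it preserves the curve. It induces an automorphism of $\mathbb P^1$ of order $n$.

The characteristic does not divide $n$. Hence, in suitable coordinates, this automorphism is $(s:t)\mapsto(s:\beta^et)$ with $e$ a unit of $\Zz_n$. A projectivity is determined by its action on the curve, so the eigenvalues of $M$ are $\lambda,\lambda\beta^e,\ldots,\lambda\beta^{(k-1)e}$ for some $\lambda$. Comparing with the eigenvalues $\beta^d$ proves the lemma.
\end{proof}

\subsection{Linear congruential sequences}

Let $u$ be a unit of $\Zz_n$ and let $\alpha(d)=ud+c$. Then $\alpha$ permutes $\Zz_n$, and \eqref{eq:lcg} has period $n$ exactly when $\alpha$ is an $n$-cycle. The theorem of Hull and Dobell decides when this happens.

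\begin{lem}[{\cite{HullDobell}, \cite[Section~3.2.1.2]{Knuth}}]\label{lem:HD}
The sequence \eqref{eq:lcg} has period $n$ if and only if the following hold:
\begin{enumerate}
\item $\gcd(c,n)=1$;
\item every prime factor of $n$ divides $u-1$;
\item $4\mid u-1$ if $4\mid n$.
\end{enumerate}
\end{lem}

If $h=\ord_n(u)$, then $\alpha^h$ is a translation:
\begin{equation}\label{eq:translation}
\alpha^h(d)=d+c',\qquad c'=c(1+u+\cdots+u^{h-1}).
\end{equation}
We put $g=\gcd(c',n)$, with $g=n$ if $c'=0$. The cycles of $\alpha^h$ are the residue classes modulo $g$. Also, the sequence $(d_i)$ meets at most $h$ of these classes, since $d_{i+h}\equiv d_i\pmod g$.

\section{Proof of Theorems \ref{thm:A} and \ref{thm:B}}\label{sec:AB}

\subsection{Auxiliary lemmas}

The main point is that $\alpha$ is induced by a semilinear map acting on each coordinate separately. This map therefore commutes with restriction to any set of coordinates.

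\begin{lem}\label{lem:key}
Suppose that $F$ has an automorphism $\sigma$ with $\sigma(\beta)=\beta^u$, and that \eqref{eq:lcg} has period $n$. Then $\cc(D_k)$ is MDS of dimension $k$ over $F$ for every $1\le k\le n$.
\end{lem}
\begin{proof}
Let $S\subseteq\mu_n$ be nonempty. Define a $\sigma$-semilinear map $T$ on $F^S$ by
\begin{equation}\label{eq:T}
(Tf)(x)=x^c\,\sigma\bigl(f(x)\bigr).
\end{equation}
Since $\sigma(x)=x^u$ on $\mu_n$, the map $T$ sends $v_d|_S$ to $v_{\alpha(d)}|_S$.

Put $W_j=\cc(D_j)|_S$ for $j\ge1$. Then $\dim W_1=1$, we have $T(W_j)\subseteq W_{j+1}$, and $\dim W_{j+1}\le\dim W_j+1$.

Suppose that $W_{j+1}=W_j$. Then $W_j$ is $T$-stable and contains $v_{d_0}|_S$, so it contains $v_{d_i}|_S$ for every $i$. As the period is $n$, it contains the restrictions of all the $v_d$. These span $F^S$, so $W_j=F^S$.

Thus the dimension increases by one at each step until it reaches $|S|$. Hence $\dim W_k=\min\{k,|S|\}$, and Lemma~\ref{lem:mds} applies.
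\end{proof}

We next separate the sets $D_k$ from arithmetic progressions.

\begin{lem}\label{lem:notAP}
Suppose that \eqref{eq:lcg} has period $n\ne8$ and that $u\not\equiv1\pmod n$. If $4\le k\le n-4$, then $D_k$ is not a unit progression.
\end{lem}
\begin{proof}
The complement of $D_k$ is the segment $\{d_k,\ldots,d_{n-1}\}$ of the same sequence, and the complement of a unit progression is a unit progression. We may therefore assume that $4\le k\le n/2$.

Suppose that $D_k$ is a unit progression with difference $e$. Then $\alpha(D_k)=\{d_1,\ldots,d_k\}$ is a progression with difference $ue$, and it shares $k-1$ elements with $D_k$. After an affine change of variable in $\Zz_n$, these two sets become
\[
I=\{0,1,\ldots,k-1\}\quad\text{and}\quad P=\{a+ju:0\le j<k\},\qquad |I\cap P|=k-1.
\]

At least $k-3$ of the $k-1$ pairs of consecutive terms of $P$ lie in $I$. Hence $|I\cap(I+u)|\ge k-3\ge1$. Represent $u$ by an integer with $|u|\le n/2$. Since $k\le n/2$, we have $|I\cap(I+u)|=\max\{k-|u|,0\}$. It follows that $|u|\le3$.

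By Lemma~\ref{lem:HD}(2), we have $u\ne2$. If $u\in\{-1,3\}$, then $n$ is a power of $2$ with $n\ge8$, contrary to Lemma~\ref{lem:HD}(3). Since $u$ is a unit different from $1$, only $u=-2$ and $u=-3$ remain. Note that $I\cap P$, being $I$ with one element removed, contains two consecutive residues. If $k\ge6$, it contains three.

Let $u=-2$. Distinct elements of $P$ differ by $\pm2j$ with $2\le2j\le n-2$. No two of them are consecutive, a contradiction.

Let $u=-3$. Then $n$ is a power of $2$, so $n\ge16$. Let $t$ be the integer with $ut\equiv1\pmod n$ and $|t|<n/2$. Then $|t|\ge(n-1)/3\ge5$. If $y$ and $y+1$ both lie in $P$, their indices differ by exactly $t$, because all indices lie in $[0,k-1]$ and $k\le n/2$. Two consecutive residues thus force $k\ge6$. Three consecutive residues then give
\[
k-1\ge2|t|\ge2(n-1)/3>n/2,
\]
again a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}

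Since $u$ is a power of $p$, the map $\sigma(y)=y^u$ is an automorphism of $\Ff_q$. Part (1) follows from Lemma~\ref{lem:key}.

For part (2), use the notation of \eqref{eq:translation}. The set $D_k$ meets at most $h$ residue classes modulo $g$. By Lemma~\ref{lem:classes}, it meets exactly $\min\{g,k\}$ of them. Since $k>h$, this minimum is $g$, so $D_k$ meets every class. The set of all terms $d_i$ is invariant under $\alpha^h$, and is therefore a union of classes modulo $g$. It is thus all of $\Zz_n$, and the period is $n$.

Part (3) follows from Lemmas~\ref{lem:grs} and~\ref{lem:notAP}. \qed

\subsection{Proof of Theorem~\ref{thm:B}}

Take $u=r$, $c=1$ and $d_0=0$, so that
\[
d_i=1+r+\cdots+r^{i-1}.
\]
Every prime factor of $n=h(r-1)$ divides $r-1$. If $4\mid n$, then $4\mid r-1$; this is immediate for odd $h$ and is assumed for even $h$. By Lemma~\ref{lem:HD}, the sequence has period $n$ modulo $n$.

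The same lemma shows that it has period $h$ modulo $h$. Hence $h\mid d_h$, and so $n$ divides $(r-1)d_h=q-1$.

We have $r\not\equiv1\pmod n$ because $0<r-1<n$. Under our hypotheses, $n=8$ would force $(r,h)=(5,2)$, which is excluded. By Theorem~\ref{thm:A}, the codes $\cc(D_k)$ are MDS and not GRS for $4\le k\le n-4$.

For the last sentence, take $h=2$ and $r=p^{2s}$ when $p$ is odd, and $h=3$ and $r=4^s$ when $p=2$. \qed

\subsection{Proof of Corollary~\ref{cor:complex}}

Let $\ell=2$ if $8\mid n$. Otherwise, let $\ell$ be an odd prime with $\ell^2\mid n$. Take $u=1+n/\ell$, $c=1$ and $d_0=0$. The conditions of Lemma~\ref{lem:HD} hold, and $u\not\equiv1\pmod n$.

For $\beta=e^{2\pi i/n}$, the field $\mathbb Q(\beta)$ has an automorphism sending $\beta$ to $\beta^u$. By Lemma~\ref{lem:key}, all the minors in question are nonzero for $D=D_k$.

By Lemma~\ref{lem:notAP}, the set $D_k$ is not a unit progression. Any other arithmetic progression lies in a single class modulo some prime factor of $n$, which Lemma~\ref{lem:classes} excludes. \qed

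\section{Proof of Theorems \ref{thm:C} and \ref{thm:D}}\label{sec:CD}

\subsection{Auxiliary lemmas}

In the setting of Theorem~\ref{thm:C}, we work over $\E=\Ff_p(\beta)\subseteq\Ff_q$. The automorphism $\sigma(y)=y^u$ of $\E$ has order $h$. Its fixed field is $\Ff_r$, where now $r=|\E|^{1/h}\le q^{1/h}$.

\begin{lem}\label{lem:norm}
With $c'$ and $g$ as in \eqref{eq:translation}, we have $n\le g(r-1)$.
\end{lem}
\begin{proof}
In $\Zz_n$ we have $uc'-c'=c(u^h-1)=0$. Hence $\sigma$ fixes $\beta^{c'}$, which is an element of order $n/g$ in $\Ff_r^\times$.
\end{proof}

When $c'=0$, this gives nothing useful, and we descend to $\Ff_r$ instead.

\begin{lem}\label{lem:descent}
Suppose that $c'=0$. Let $\cc(D)$ be MDS of dimension $k>hw$, where $w\ge1$ and $|\alpha(D)\setminus D|\le w$. Then $n-k+1\le hwr$.
\end{lem}
\begin{proof}
Every cycle of $\alpha$ has length at most $h$. A cycle that meets both $D$ and its complement contains an element of $\alpha(D)\setminus D$, so there are at most $w$ such cycles. Let $D'$ be the union of the cycles contained in $D$, and let $k_0=|D'|$. Then $k-k_0\le(h-1)w$, and hence $k_0\ge2$.

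Let $T$ be the map \eqref{eq:T} on $\E^{\mu_n}$. Its $h$th power is multiplication by $x^{c'}=1$. By Galois descent, the $T$-fixed vectors in any $T$-stable $\E$-subspace form an $\Ff_r$-space of the same dimension.

Apply this to each coordinate line and to the $T$-stable subspace $\cc(D')$. The fixed vectors of $\cc(D')$ are thereby identified with a linear code over $\Ff_r$ of length $n$ and dimension $k_0$, with weights unchanged. They lie in $\cc(D)$, so this code has minimum distance at least $n-k+1$. Lemma~\ref{lem:defect} gives
\[
n-k+1\le r(k-k_0+1)\le r\bigl((h-1)w+1\bigr)\le hwr.\qedhere
\]
\end{proof}

The remaining two lemmas concern additive codes. Write $q=p^f$. The first is standard.

\begin{lem}\label{lem:additive}
Let $\cc\subseteq\Ff_q^n$ be an additive cyclic MDS code of dimension $2\le k\le n-2$. Then $n\le q+k-1$, and there is an additive cyclic MDS code in $\Ff_q^n$ of dimension $n-k$.
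\end{lem}
\begin{proof}
The projection of $\cc$ onto any $k$ coordinates is bijective. Hence the words vanishing on $k-2$ given coordinates form a group of order $q^2$. Each of the other $n-k+2$ coordinates vanishes on a subgroup of order $q$, and these subgroups meet pairwise trivially. Thus $n-k+2\le q+1$.

The dual of $\cc$ under the form $\sum_j\operatorname{Tr}_{\Ff_q/\Ff_p}(x_jy_j)$ is cyclic and has order $q^{n-k}$. By the same bijectivity, it has no nonzero word of weight at most $k$.
\end{proof}

\begin{lem}\label{lem:eigen}
Let $\cc\subseteq\Ff_q^n$ be a simple-root additive cyclic MDS code of dimension $k\ge1$. Then $n$ has a divisor $N$ with
\[
N\ge3^{-k}n^{1-1/k}\quad\text{and}\quad\ord_N(p)\le kf.
\]
\end{lem}
\begin{proof}
The shift $P$ acts on the $\Ff_p$-space $\cc$, of dimension $kf$. It is diagonalizable over $\overline{\Ff}_p$ because $P^n=1$ and $p\nmid n$. Let $N_1,\ldots,N_{kf}$ be the orders of its eigenvalues, listed with multiplicity. Each $N_i$ divides $n$. Moreover, $\ord_{N_i}(p)$ is the degree of an eigenvalue over $\Ff_p$, so it is at most $kf$.

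Let $m>1$ be a prime power dividing $n$. The number of $i$ with $m\mid n/N_i$ equals $\dim_{\Ff_p}\ker(P^{n/m}-1)$. A word in this kernel consists of $m$ copies of a block of length $n/m$. If the block has $\lceil k/m\rceil$ zeros, the word has at least $k$ zeros and vanishes. Hence the kernel has dimension at most $f\lceil k/m\rceil$.

With $\Lambda$ the von Mangoldt function, we obtain
\[
\sum_{i=1}^{kf}\log\frac n{N_i}
\le f\sum_{m\mid n}\Lambda(m)\Bigl\lceil\frac km\Bigr\rceil
\le f\log n+fk\sum_{m<k}\frac{\Lambda(m)}m
\le f\log n+fk^2.
\]
Here we used $\lceil k/m\rceil=1$ for $m\ge k$, and $\lceil k/m\rceil\le1+k/m$ otherwise. Thus some $i$ satisfies $\log(n/N_i)\le(\log n)/k+k$, and we take $N=N_i$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}

For part (1), a sequence of period $n$ meets all $g$ classes modulo $g$, so $g\le h$. Lemma~\ref{lem:norm} gives $n\le h(q^{1/h}-1)$. The function $h\mapsto h(q^{1/h}-1)$ is decreasing, so this is at most $2(\sqrt q-1)$.

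For part (2), note that $\Zz_n\setminus D$ satisfies the same hypotheses as $D$. Indeed, its code is MDS by Lemma~\ref{lem:classes}, and $|D\setminus\alpha(D)|=|\alpha(D)\setminus D|$. We may therefore assume that $k\le n/2$.

\medskip\noindent\textit{Case $c'\ne0$.}
We have $|\alpha^h(D)\setminus D|\le hw$. Hence at most $hw$ classes modulo $g$ meet both $D$ and its complement. Every class has $n/g\ge2$ elements.

If $g>k$, then by Lemma~\ref{lem:classes} the elements of $D$ lie in $k$ different classes. Each of these also meets the complement, contrary to $k>hw$. So $g\le k\le n-k$, and by the same lemma every class meets both sets. Therefore $g\le hw$, and Lemma~\ref{lem:norm} gives $n\le hwr$.

\medskip\noindent\textit{Case $c'=0$.}
Apply Lemma~\ref{lem:descent} to $D$ and to its complement. This gives $n-k+1\le hwr$ and $k+1\le hwr$, so $n\le2hwr$.

\medskip
In both cases $n\le2hw\,q^{1/h}$. Finally, $h\le\log_2q\le\sqrt q+2$, and hence
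\[
hq^{1/h}\le2(\sqrt q-1)+h\le3\sqrt q.
\]
This completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:D}}

By Lemma~\ref{lem:additive}, we may assume that $k=\kappa$. Suppose that $n=q+t$ with $t\ge2$. The same lemma gives $t\le k-1$, so $k\ge3$. Since $p\nmid n$, we have $p\nmid t$.

Take $N$ from Lemma~\ref{lem:eigen}. Then $N\ge3^{-k}q^{2/3}$, and we can write
\[
\ord_N(p)=af+b,\qquad 0\le a\le k,\quad |b|\le f/2.
\]
As $p^f\equiv-t\pmod N$, the integer $N$ divides
\[
\Delta=
\begin{cases}
(-t)^ap^b-1&\text{if }b\ge0,\\
(-t)^a-p^{-b}&\text{if }b<0.
\end{cases}
\]

We claim that $\Delta\ne0$. If $a=0$, then $b\ge1$ and $\Delta=p^b-1>0$. If $a\ge1$, then $t\nmid\Delta$, because $t\ge2$ is coprime to $p$.

Since $t\le k-1$ and $p^{|b|}\le\sqrt q$, it follows that
\[
3^{-k}q^{2/3}\le N\le|\Delta|\le k^k\sqrt q.
\]
Thus $q\le(3k)^{6k}$, contrary to the hypothesis. Therefore $n\le q+1$. \qed

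\section{Conclusion}\label{sec:conclusion}

Every full-period linear congruential sequence with a Frobenius multiplier yields a nested chain of cyclic MDS codes, one in each dimension. This gives non-GRS cyclic MDS codes of every rate over fields of size about $n^2/4$. Among codes of large dimension and redundancy with an approximate Frobenius symmetry, the exponent cannot be improved.

Two questions remain unanswered. First, we have not proved that every non-GRS cyclic MDS code of large dimension and redundancy has length $O(\sqrt q)$. Theorem~\ref{thm:C} needs the symmetry hypothesis, and our construction gives no non-GRS codes over prime fields. Second, Theorem~\ref{thm:D} reaches only dimensions and redundancies of order $\log q/\log\log q$. It does not settle the additive MDS conjecture, even for cyclic codes.

\end{document}
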